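\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\xb}{\bar x}

\title{\bf Muon anomalous magnetic moment in Scherk--Schwarz Models with one Extra Dimension: the full one-loop result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the one-loop muon anomalous magnetic moment in five-dimensional supersymmetric extensions of the Standard Model, exactly in $M_WR$ and for arbitrary bulk masses of the leptons. We treat the one-Higgs model of Barbieri, Hall and Nomura, and the two-Higgs model with an arbitrary Scherk--Schwarz twist. The known result, a small negative shift of order $(M_WR)^2$, is the leading term at zero bulk masses. We complete its $M_WR$ corrections, which include $D$-term effects not considered before. We then show that neither its sign nor its size is generic. When one chirality of the muon is localized away from the Yukawa coupling, the shift becomes positive and grows linearly with the bulk mass.
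\end{abstract}

\section{Introduction}

When supersymmetry is broken by boundary conditions in a fifth dimension, the residual local supersymmetry forbids dipole operators at tree level and makes them calculable \cite{BHN,BHN2}. The muon anomaly $a_\mu$ is therefore a prediction of such models.

The present world average \cite{exp} and Standard Model (SM) value \cite{WP} are
$$
a_\mu^{exp}=(11\,659\,207.15\pm1.45)\cdot10^{-10},\qquad
a_\mu^{SM}=(11\,659\,203.3\pm6.2)\cdot10^{-10}.
$$
Their difference is quoted in \cite{WP} as $(3.8\pm6.3)\cdot10^{-10}$. New contributions of either sign are thus constrained.

For the model of ref.~\cite{BHN}, Cacciapaglia, Cirelli and Cristadoro \cite{CCC} obtained
\begin{equation}\label{old}
\Delta a_\mu^{0}=-\frac{g^2}{192}\,\frac{11-18s^2}{12c^2}\,(mR)^2=-\frac{11g^2-7g'^2}{2304}\,(mR)^2 ,
\end{equation}
where $m$ is the muon mass, $R$ is the compactification radius, and $s$, $c$ are the sine and cosine of the weak angle. They also resummed powers of $M_ZR$ in the $Z$ sector, and left the charged sector as an estimate. To our knowledge this is still the most complete result for this class of models. Soon afterwards it was realized that the symmetries of the model allow a bulk mass for every hypermultiplet \cite{BCRRS,BMP}. These masses vanish in eq.~(\ref{old}).

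Other calculations concern the Kaluza--Klein (KK) partners of the SM fields, in flat \cite{flat} or warped \cite{BDR} space. As in \cite{BDR}, we use 5D propagators to sum over lepton modes. The soft terms of localized matter were derived in \cite{ACJO} for a small twist, and applied to flavour violation in the four-dimensional effective theory.

In this work we obtain the one-loop anomaly for arbitrary $M_WR$, lepton masses and twist, eq.~(\ref{master}). Section~\ref{sec:MW} evaluates it for flat lepton profiles, and section~\ref{sec:bulk} for localized ones. Throughout we keep the leading order in the muon Yukawa coupling. As in \cite{CCC}, the Higgs has no bulk mass and brane kinetic terms are neglected.

\section{The model}

The gauge, Higgs and lepton multiplets live on $0\le y\le\ell$, with $\ell=\pi R/2$. We put the muon Yukawa coupling at $y=0$, which reverses the coordinate of \cite{CCC}. The gauginos $(\lambda_1,\lambda_2)$ and the scalars $\Phi_X=(\phi_X,\phi_X^{c\dagger})$ of each hypermultiplet are $SU(2)_R$ doublets. The superfield action \cite{AGW} contains
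\begin{multline}\label{bulk}
-\mathcal L=\tfrac12(\lambda_1\partial_y\lambda_2-\lambda_2\partial_y\lambda_1)
+\sum_X\Big\{\psi_X^c(\partial_y+M_X)\psi_X\\
+\sqrt2\,g\big[\Phi_{Xi}^\dagger\lambda_i\psi_X+\psi_X^c(\lambda_2\Phi_{X1}-\lambda_1\Phi_{X2})\big]\Big\}+h.c.,
\end{multline}
with group generators understood. Gauge and Higgs fields are normalized with the measure $dy/\ell$ and leptons with $dy$, so gauge couplings and vevs are the 4D ones. We write $L$ and $\nu$ for the two components of the lepton doublet, with $M_\nu=M_L$, and $E$ for the singlet.

Let $\hat n=(1,0)$ at $y=0$ and $\hat n=(\cos\pi\omega,\sin\pi\omega)$ at $y=\ell$, with $0<\omega\le1/2$. At both ends the gauginos and leptons obey
\begin{equation}\label{bc}
\hat n\times\lambda=0,\qquad \psi_X^c=0,\qquad \hat n\times\Phi_X=0,\qquad \hat n\cdot(\partial_y+M_X)\Phi_X=0 .
\end{equation}
We consider two Higgs sectors, and set $\eta=(v_1^2-v_2^2)/(v_1^2+v_2^2)$.

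\begin{itemize}
\item {\bf Model I} \cite{BHN}. There is one hypermultiplet $H_1$, with $\langle\Phi_{H_11}\rangle=v_1$, and $\omega=1/2$. Here $v_2=0$ and $\eta=1$. The vev is radiative. We count as tree level the constant Higgs mass term that cancels its tadpole.
\item {\bf Model II} \cite{PQ,BHN2}. There is a second hypermultiplet with opposite parity, and the Higgs flavour is twisted by the same angle as $SU(2)_R$. The twist $\omega$ is arbitrary. The vev lies along the flat direction $\langle\Phi_{H_11}\rangle=\langle\Phi_{H_22}\rangle$, so $v_1=v_2$ and $\eta=0$.
\end{itemize}

For a neutral vector $V$ we call $g_L$ and $g_E$ the couplings of $\psi_L$ and $\psi_E$:
$$
\gamma:\ \ g_L=-g_E=-e,\qquad\qquad Z:\ \ g_L=\frac gc\Big(s^2-\frac12\Big),\quad g_E=-\frac gc\,s^2 .
$$
The neutral Higgs has coupling $g_H=-(g_L+g_E)$, and $M_V^2=2g_H^2(v_1^2+v_2^2)$.

\subsection{Mass eigenstates}

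The gaugino profiles are
\begin{equation}
u(y)=(\cos ky,\sin ky),\qquad k=k_n=\frac{2(n+\omega)}R,\qquad n\in\mathbb Z .
\end{equation}
In the neutral sector, eq.~(\ref{bulk}) mixes $\lambda$ only with the higgsino doublet
$$
(v_1\psi_{H_1}-v_2\psi_{H_2}^c,\ v_1\psi_{H_1}^c+v_2\psi_{H_2}).
$$
On the profile $u$ the mass matrix is $\cM=\left(\begin{smallmatrix}k&M_V\\M_V&-k\end{smallmatrix}\right)$, so $\cM^2=k^2+M_V^2$.

In the charged sector, let $\psi=(\psi_{H_1},\psi_{H_2})$, $\psi'=(-\psi^c_{H_2},\psi^c_{H_1})$ and $\epsilon=i\sigma_2$. The mass operator from $(\lambda^+,\psi')$ to $(\lambda^-,\psi)$ is
\begin{equation}\label{charg}
\cM=\begin{pmatrix}\epsilon\,\partial_y& g\,{\rm diag}(v_2,v_1)\\ g\,{\rm diag}(v_1,v_2)&-\epsilon\,\partial_y\end{pmatrix}.
\end{equation}
The product $\cM^T\cM$ is block diagonal. On $\lambda^+_{1,2}$ it equals $k^2+M_W^2(1\pm\eta)$. This splitting is compatible with eq.~(\ref{bc}), because $\eta\ne0$ only occurs for $\omega=1/2$, where the two components have independent boundary conditions.

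The slepton squared mass operator is $-\partial_y^2+M_X^2+\delta_X\sigma_3$. The last term comes from the $D$-term potential $\frac12[g_H(v_1^2-v_2^2)+g_X\Phi_X^\dagger\sigma_3\Phi_X]^2$:
\begin{equation}\label{Dterm}
\delta_\nu=\tfrac12\eta M_Z^2,\qquad \delta_L=(s^2-\tfrac12)\eta M_Z^2,\qquad \delta_E=-s^2\eta M_Z^2 .
\end{equation}
We assume that no slepton is tachyonic.

\subsection{Couplings to the mass eigenstates}

After eliminating the $F$ fields, the terms of the superpotential $\delta(y)\lambda_\mu H_1LE$ that we need are
\begin{multline}\label{yuk}
-\mathcal L_Y=\delta(y)\lambda_\mu\big[v_1\psi_L\psi_E+\psi_{H_1^0}(\Phi_{L1}\psi_E+\Phi_{E1}\psi_L)-\psi_{H_1^-}\Phi_{\nu1}\psi_E\\
-v_1(\Phi_{L1}\partial_y\Phi_{E2}+\Phi_{E1}\partial_y\Phi_{L2})\big]+h.c.
\end{multline}
Let $f_X\propto e^{-M_Xy}$ with $\int_0^\ell f_X^2=1$. To first order in $\lambda_\mu$ the muon has mass $m=\lambda_\mu v_1f_L(0)f_E(0)$, and its Weyl components $\mu,\mu^c$ appear as
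\begin{equation}\label{wave}
\psi_L=f_L\mu,\quad \psi_E=f_E\mu^c,\quad \psi_L^c=m\,h_L\mu^c,\quad \psi_E^c=m\,h_E\mu,\qquad h(y)=\frac1{f(y)}\int_y^\ell f^2 .
\end{equation}
Indeed $h$ solves the Dirac equation $(-\partial_y+M)h=f-\delta(y)/f(0)$ with $h(\ell)=0$.

The sum over a slepton tower, at fixed gaugino mode, is performed by solving
\begin{equation}\label{G}
(-\partial_y^2+M_X^2+\delta_X\sigma_3+t)\,G_X=f_X\,u
\end{equation}
with the boundary conditions of $\Phi_X$. Only four quantities will enter:
\begin{equation}\label{ABCD}
\cA^i=\int_0^\ell\! f\,u_iG_i,\qquad \cB^i=\int_0^\ell\! h\,u_i'G_i,\qquad \cC=\frac{G_1(0)}{f(0)},\qquad \cD=\frac{k\,G_2'(0)}{f(0)} .
\end{equation}
There is no sum over $i$ here, and we write $\cA=\cA^1+\cA^2$, $\cB=\cB^1+\cB^2$. These are elementary functions of $k$ and $t$ (app.~A).

\section{Calculation of $a_\mu$}

We call a graph \emph{even} or \emph{odd} according to the $R$-parity of the states in the loop. Every odd graph contains one scalar and one fermion. For real couplings
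$$
-\mathcal L=m\mu\mu^c+m_f\chi\chi'+h_1\phi^\dagger\chi\mu+h_2\phi\chi'\mu^c+h.c.
$$
such a graph gives \cite{loops,CCC}
\begin{equation}\label{loop}
\frac{m}{16\pi^2}\int_0^1dx\,w(x)\,\frac{m\xb(h_1^2+h_2^2)+2m_fh_1h_2}{xm_f^2+\xb m_s^2-x\xb m^2},\qquad \xb=1-x .
\end{equation}
Here $w=-x\xb$ if the scalar carries the charge, and $w=x^2$ if the fermion does. Dropping $m^2$, the denominator is $\xb(t+m_s^2)$ with $t=xm_f^2/\xb$. Summing over sleptons then produces the function $G$ of eq.~(\ref{G}).

\subsection{QED and neutral weak sector}

By eqs.~(\ref{bulk}) and (\ref{wave}), a slepton mode of profile $\Phi$ couples to the gaugino $u$ with strength $\sqrt2g_X\int f\,u\cdot\Phi$. Hence $h_1^2+h_2^2$, weighted with $1/(t+m_s^2)$, sums to $2(g_L^2\cA_L+g_E^2\cA_E)$.

In the term $2m_fh_1h_2$ one vertex is this gauge coupling, and the other acts on $\cM u$. The vector $\cM u$ has gaugino component $ku$ and $\psi_{H_1^0}$ component $\sqrt2g_Hv_1u_1$. At first order in $\lambda_\mu$ there are three contributions, each weighted in the same way.
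\begin{enumerate}
\item The second vertex involves the small component $\psi^c$ of the external muon. Since $k(u_2\Phi_1-u_1\Phi_2)=-u'\cdot\Phi$, this gives $-4m(g_L^2\cB_L+g_E^2\cB_E)$.
\item The sleptons mix through the second line of eq.~(\ref{yuk}). Expanding their propagator to first order gives $+4m\,g_Lg_E(\cC_L\cD_E+\cC_E\cD_L)$.
\item The second vertex is the higgsino Yukawa coupling. This gives $4m\,g_H(g_L\cC_L+g_E\cC_E)$.
\end{enumerate}
The mode $k$ therefore contributes $m^2\cF_V/16\pi^2$, where
\begin{multline}\label{FV}
\cF_V=\int_0^1dx\,\Big\{\sum_{X=L,E}g_X^2\big[4x(\cB_X+\cC_X)-2x\xb\cA_X\big]\\
+4x\,g_Lg_E\big[\cC_L(1-\cD_E)+\cC_E(1-\cD_L)\big]\Big\}
\end{multline}
is evaluated at $t=x(k^2+M_V^2)/\xb$.

\subsection{Charged weak sector}

The gauge vertex is now $g\,\Phi_{\nu i}^\dagger\lambda_i^+\psi_L$, and there is no slepton mixing. By eq.~(\ref{charg}), $\cM u$ has components $\lambda^-=(u_2',-u_1')$ and $\psi_{H_1^-}=gv_1u_1$. The small component of the muon gives $-2mg^2\cB_\nu$, and the higgsino gives $-2mg^2\cC_\nu$. Thus
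\begin{equation}\label{FW}
\cF_W=g^2\int_0^1dx\,x^2\Big\{\Big[\cA_\nu^1-\frac2{\xb}(\cB_\nu^1+\cC_\nu)\Big]_{t_+}+\Big[\cA_\nu^2-\frac2{\xb}\cB_\nu^2\Big]_{t_-}\Big\},
\end{equation}
with $t_\pm=x[k^2+M_W^2(1\pm\eta)]/\xb$. We define
$$
\cF(k;\eta)=\cF_\gamma+\cF_Z+\cF_W .
$$
The twist enters only through the allowed values of $k$, because $\hat n=\pm u$ at both ends.

\subsection{The even graphs}

We use the theorem of Ferrara and Remiddi \cite{FR}: if $N=1$ supersymmetry is unbroken, a fermion belonging to chiral multiplets has no anomalous magnetic moment. Ref.~\cite{CCC} used this cancellation as a test. Here it replaces the calculation of the even graphs.

Take as a reference theory Model II with $\omega=0$, and with the same $g$, $g'$, $M_W$, $m$, $M_L$ and $M_E$. Its vacuum is supersymmetric.

Its even graphs are the same as those of Models I and II. To see this, work in the Feynman--'t Hooft gauge, where Higgs scalars do not mix with the gauge multiplet. A Higgs line attached to the lepton line at both ends costs two Yukawa couplings, and is dropped. The remaining graphs contain leptons, bosons of the gauge multiplet, and the charged Goldstone tower, which enters through the $\gamma WG$ vertex. The Goldstone tower is the component of the Higgs along the vev. It is untwisted, has squared masses $(2n/R)^2+M_W^2$, and its Yukawa coupling is fixed by $m/M_W$. None of these fields or couplings depends on $\omega$ or $\eta$.

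The even graphs therefore equal minus the odd graphs of the reference theory. Each KK level of the gauge--Higgs sector consists of complete supermultiplets, so this holds level by level.

At level $n=0$ one has $G=(f/t,0)$, so $\cA=\cC=1/t$ and $\cB=\cD=0$. Equations (\ref{FV}) and (\ref{FW}) give
$$
-\cF_Z=\frac{g^2(4s^4-2s^2-1)}{3c^2M_Z^2},\qquad -\cF_W=\frac{5g^2}{6M_W^2},
$$
which are the SM weak contributions. For the massless photino the $m^2$ in eq.~(\ref{loop}) must be kept, and one finds $-\alpha/2\pi$. So the level $n=0$ reproduces the one-loop SM anomaly.

\subsection{Result to all orders in $M_WR$}

Subtracting the SM value at the same $g$, $g'$ and $M_W$, we obtain
\begin{equation}\label{master}
\boxed{\ \Delta a_\mu=\frac{m^2}{16\pi^2}\bigg[\sum_{n\in\mathbb Z}\cF\Big(\frac{2(n+\omega)}R;\eta\Big)-\sum_{n\ne0}\cF\Big(\frac{2n}R;0\Big)\bigg]\ }
\end{equation}
for arbitrary $M_WR$, $M_L$, $M_E$ and $\omega$. The expressions of app.~A give $\cF=O(k^{-2})$, so both sums converge absolutely.

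If $M_L\neq0$, KK $W$ exchange can also shift $G_F$, by an amount that depends on the electron profile. That shift of the input parameters is not included in eq.~(\ref{master}). It is absent for $M_L=0$.

\section{$M_WR$ corrections and twist dependence}\label{sec:MW}

In this section $M_L=M_E=0$. Then $f=\ell^{-1/2}$, $h=(\ell-y)f$ and $G_{1,2}=fu_{1,2}/T_\pm$, with $T_\pm=t+k^2\pm\delta_X$. For $\delta_X=0$ this gives $\cA=\cC=1/T_+$, $\cB=0$ and $\cD=k^2/T_+$. For $\omega=1/2$ it gives
$$
\cA^{1,2}=\frac1{2T_\pm},\qquad \cB^{1,2}=\mp\frac1{4T_\pm},\qquad \cC=\frac1{T_+},\qquad \cD=\frac{k^2}{T_-}.
$$
Both cases are covered by
\begin{align}
\cF_V&=\int_0^1\!dx\,x\xb\bigg\{\sum_Xg_X^2\Big(\frac{2+x}{\Delta_X^+}+\frac x{\Delta_X^-}\Big)+4g_Lg_E\Big[\frac1{\Delta_L^+}\Big(1-\frac{\xb k^2}{\Delta_E^-}\Big)+(L\leftrightarrow E)\Big]\bigg\},\label{flatV}\\
\cF_W&=-\frac{g^2}2\int_0^1\!dx\,x^2\Big(\frac{2+x}{\Delta_\nu^+}+\frac x{\Delta_\nu^-}\Big),\label{flatW}
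\end{align}
where
$$
\Delta_X^\pm=k^2+xM_V^2\pm\xb\delta_X\quad(X=L,E),\qquad \Delta_\nu^\pm=k^2+xM_W^2(1\pm\eta)\pm\xb\delta_\nu .
$$
After partial fractions, all KK sums follow from
$$
\sum_n\frac1{k_n^2+q^2}=\frac\ell q\,\frac{\sinh q\ell\cosh q\ell}{\sinh^2q\ell+\sin^2\pi\omega}.
$$

In Model II we integrate the double pole by parts, using $k^2/\Delta^2=\partial_x(x/\Delta)$. The result is
\begin{multline}\label{modelII}
\Delta a_\mu=\frac{m^2}{16\pi^2}\bigg\{\frac{e^2}3U(0)-g^2\int_0^1dx\,x^2(1+x)\,U(xM_W^2)\\
+\int_0^1dx\,2x\xb\big[(g_L^2+g_E^2)(1+x)+4g_Lg_E(2-3x)\big]U(xM_Z^2)\bigg\},
\end{multline}
with $g_{L,E}$ the $Z$ couplings and
\begin{equation}\label{U}
U(q^2)=\frac1{q^2}-\frac{\ell\coth q\ell}{q}\,\frac{\sin^2\pi\omega}{\sinh^2q\ell+\sin^2\pi\omega}.
\end{equation}
At $\omega=1/2$ the second line of eq.~(\ref{modelII}) coincides with the resummed $Z$ contribution of \cite{CCC}, as one sees by setting $x=y^2/\zeta^2$ in their appendix B. That expression is thus exact when the $D$-terms vanish. In Model I they do not vanish, and they affect the photon sector as well.

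To quantify this, we expand $\cF=-\kappa_1/k^2+\kappa_2/k^4+\dots$ for large $k$. The photon, $Z$ and $W$ sectors contribute to $-\kappa_1$ the amounts
$$
\frac{e^2}3,\qquad \frac{g^2}{2c^2}\Big(\frac14-\frac{s^2}3+\frac{2s^4}3\Big),\qquad -\frac{7g^2}{12}.
$$
They agree one by one with \cite{CCC}, where the even graphs were computed directly.

The $Z$ and $W$ masses contribute $-\frac2{15}M_Z^2[2(g_L^2+g_E^2)+g_Lg_E]+\frac9{20}g^2M_W^2$ to $\kappa_2$. The terms proportional to $\eta$ are
$$
-\sum_V\Big[\frac{g_L^2\delta_L+g_E^2\delta_E}6+\frac{g_Lg_E(\delta_L+\delta_E)}3\Big]+\eta g^2\Big(\frac{M_W^2}4+\frac{M_Z^2}{24}\Big).
$$
Altogether,
\begin{equation}
\kappa_1=\frac{11g^2-7g'^2}{24},\qquad
\kappa_2=\frac{g^2M_Z^2}{c^2}\Big[\frac{23-42s^2+3s^4}{60}+\eta\,\frac{15-32s^2+20s^4}{48}\Big].
\end{equation}
The $\eta$ term multiplies only the first sum in eq.~(\ref{master}). Hence, with $\sigma=1/\sin^2\pi\omega$,
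\begin{equation}\label{expansion}
\Delta a_\mu=\frac{m^2}{16\pi^2}\Big[-\kappa_1\ell^2\Big(\sigma-\frac13\Big)+\kappa_2\,\ell^4\Big(\sigma^2-\frac{2\sigma}3\Big)-\frac{\kappa_2|_{\eta=0}}{45}\,\ell^4+\mathcal R\Big].
\end{equation}

For numerical values we take $s^2=0.23$ and $g^2=0.426$. Let $k_0=2\omega/R$ be the mass of the lightest photino. Appendix B shows that
\begin{equation}\label{rem}
|\mathcal R|\le4.1\,g^2M_Z^4/k_0^6\qquad\text{for } k_0\ge3M_Z ,
\end{equation}
and that $\Delta a_\mu<0$ throughout this range, in both models and for every twist.

In Model I, eq.~(\ref{expansion}) becomes
\begin{equation}\label{modelI}
\Delta a_\mu=\Delta a_\mu^0\bigg[1-\frac{\pi^2}{600}\,\frac{1219-2376s^2+834s^4}{11-18s^2}\,(M_ZR)^2+\mathcal R'\bigg],\qquad |\mathcal R'|\le6.7\,(M_ZR)^4 .
\end{equation}
The coefficient of $(M_ZR)^2$ is $-1.69$. At the benchmark $1/R=370$~GeV of \cite{CCC}, the magnitude of eq.~(\ref{old}) is reduced by between $7\%$ and $13\%$, compared with the few percent expected there. This is a statement about one loop. The top loop that generates the vev also shifts the KK masses, and this two-loop effect can be numerically comparable.

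\section{Bulk masses}\label{sec:bulk}

We now keep the leading order in $M_WR$, so that $t=xk^2/\xb$ and $\delta_X=0$. With $\gamma_L=(g^2+g'^2)/4$ and $\gamma_E=g'^2$,
\begin{multline}\label{lead}
\cF=\int_0^1dx\,\Big\{\sum_X\gamma_X\big[4x(\cB_X+\cC_X)-2x\xb\cA_X\big]+g^2x^2\Big[\cA_L-\frac2\xb(\cB_L+\cC_L)\Big]\\
-2g'^2x\big[\cC_L(1-\cD_E)+\cC_E(1-\cD_L)\big]\Big\}.
\end{multline}
The limits used below, and their interchange with the sums and the integral, are justified in app.~B.

\subsection{Localization at the Yukawa brane}

For $M_X\to+\infty$ one has $\cA,\cC\to1/t$ and $\cB,\cD\to0$. If each lepton is either flat or localized in this way, the three terms of eq.~(\ref{lead}) contribute to $k^2\cF$ as follows.
\begin{itemize}
\item The first gives $\gamma_X/2$ for flat $X$, and $4\gamma_X/3$ for localized $X$.
\item The second gives $-7g^2/12$ for flat $L$, and $-5g^2/6$ for localized $L$.
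\item The third gives $-g'^2/3$, $-2g'^2/3$ or $-2g'^2$, for zero, one or two localized leptons.
\end{itemize}
The leading term of eq.~(\ref{expansion}) therefore holds with the values of $\kappa_1$ in table~\ref{tab}. The shift is negative in all four cases.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & $M_E=0$ & $M_E\to+\infty$\\ \hline
$M_L=0$ & $11g^2-7g'^2$ & $11g^2-19g'^2$\\ \hline
$M_L\to+\infty$ & $12g^2-4g'^2$ & $12g^2+8g'^2$\\ \hline
\end{tabular}
\caption{\small The coefficient $24\kappa_1$ for flat and localized leptons.}\label{tab}
\end{table}

\subsection{Localization at the opposite brane}

Let $M_L=0$ and $M_E=-z/\ell$ with $z$ large. This is the sign of $M_E$ that suppresses the muon mass. We set $\ell=1$ in intermediate steps and write $s_k=\sin k\ell$, $c_k=\cos k\ell$. For the singlet,
\begin{equation}\label{far}
\cA,\ \cB+\cC\to\frac1t,\qquad \cC\to\frac{c_k}t,\qquad 1-\cD=-\frac{2z\,ks_k}t+c_k+ks_k+o(1).
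\end{equation}
The first two terms of eq.~(\ref{lead}) are the same as for $M_E\to+\infty$. The third becomes
$$
g'^2\Big[\frac{4z\,s_k}{3k^3}-\frac{s_k}{3k}-\frac{2c_k}{3k^2}\Big].
$$
On the twisted tower,
$$
\sum_n\frac{s_k}{k^3}=\sigma-\frac12,\qquad \sum_n\frac{s_k}k=1,\qquad \sum_n\frac{c_k}{k^2}=\sigma-1 .
$$
On the reference tower $s_k=0$ and $\sum_{n\ne0}c_k/k^2=-1/6$. The terms independent of $z$ add up to $-\frac23g'^2(\sigma-\frac13)$, again as for $M_E\to+\infty$. We conclude that
\begin{equation}\label{linear}
\boxed{\ \Delta a_\mu=\frac{(mR)^2}{64}\Big[\frac43\,g'^2z\Big(\sigma-\frac12\Big)-\frac{11g^2-19g'^2}{24}\Big(\sigma-\frac13\Big)+o(1)\Big]\ }
\end{equation}
as $z\to\infty$. If instead $M_E=0$ and $M_L=-z/\ell$, the same formula holds with $11g^2-19g'^2$ replaced by $12g^2-4g'^2$.

The linear term is positive for every twist. So $\Delta a_\mu$ passes through zero as $z$ grows, and then exceeds eq.~(\ref{old}) in magnitude. The origin of this term is the slepton mixing in eq.~(\ref{yuk}), whose ratio to $m$ grows as $2|M_E|\sin\pi\omega$. For small $\omega$ this is the $A$-term found in \cite{ACJO}. In Model I it connects $\phi_L$ to $\phi_E^{c\dagger}$ and acts together with a Dirac bino mass, so it respects the $U(1)_R$ symmetry of that model.

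In Model I, eq.~(\ref{linear}) reads
\begin{equation}
\Delta a_\mu=|\Delta a_\mu^0|\,\big[0.80\,z-0.60+o(1)\big],\qquad |\Delta a_\mu^0|=1.8\cdot10^{-11}\,(R\cdot{\rm TeV})^2 .
\end{equation}
At $z=5$ the two displayed terms give $+3.4\,|\Delta a^0_\mu|$. The Yukawa coupling among KK modes is then about $0.03$, so the expansion in $\lambda_\mu$ is still reliable.

The enhancement is stronger if the two chiralities sit on opposite branes, $M_L=-M_E=z/\ell$. Both sleptons are then light, with mass $\tilde m\simeq2ze^{-z}\sin(\pi\omega)/\ell$, and the mixing term acquires a logarithm:
\begin{equation}\label{split}
\Delta a_\mu=\frac{(mR)^2}{16}\,g'^2z\bigg[\sum_n\frac{\sin k_n\ell}{(k_n\ell)^3}\Big(\ln\frac{k_n^2}{\tilde m^2}-\frac52\Big)+o(1)\bigg].
\end{equation}
For $\omega=1/2$ and $z=4$ the displayed term is about $+20\,|\Delta a_\mu^0|$, or $4\cdot10^{-10}$ at $1/R=1$~TeV. This figure is only indicative. Radiative slepton masses, a two-loop effect in $a_\mu$, become comparable to $\tilde m$ around this value of $z$ and cut off the logarithm.

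\section{Conclusion}

We have obtained the one-loop muon anomaly of the one-Higgs and two-Higgs Scherk--Schwarz models for arbitrary $M_WR$ and lepton bulk masses, and in the second model for arbitrary twist. For flat leptons the shift is negative whenever the lightest photino is heavier than $3M_Z$. Its $M_WR$ corrections are now known in all sectors, with the $D$-terms included.

The small negative value of eq.~(\ref{old}) depends on the lepton profiles. Localizing one chirality away from the Yukawa coupling reverses the sign and enhances the result by a factor linear in the bulk mass. With the two chiralities on opposite branes, the shift can exceed the present experimental error on $a_\mu$ even for $1/R$ near a TeV. We have not examined collider or flavour constraints on these configurations.

\appendix

\section*{Appendix A}

Here we solve eq.~(\ref{G}), first for $\delta_X=0$. Define
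$$
T=t+k^2,\qquad \Lambda=T^2+4k^2M^2,\qquad a+ib=\frac1{T+2ikM},\qquad p=\sqrt{t+M^2},
$$
$$
S=\frac{\sinh p\ell}p,\qquad C_\pm=\cosh p\ell\pm MS,\qquad N=s_k^2+tS^2 .
$$
The general solution that satisfies the conditions at $y=0$ is
\begin{equation}\label{sol}
G_1+iG_2=(a+ib)fe^{iky}+bf(0)\Big[(\xi-i)\cosh py+\big(k-M\xi+iM+i\chi\big)\frac{\sinh py}p\Big].
\end{equation}
The conditions at $y=\ell$ read
\begin{align*}
-s_kC_-\xi+c_kS\chi&=c_kC_-+ks_kS-e^{-M\ell},\\
c_ktS\xi+s_kC_+\chi&=ke^{-M\ell}-kc_kC_++s_ktS .
\end{align*}
Using $C_+C_-=1+tS^2$, their solution is
\begin{align*}
N\xi&=-s_kc_k-kSC_++e^{-M\ell}(s_kC_++kc_kS),\\
N\chi&=tSC_--ks_kc_k+e^{-M\ell}(ks_kC_--c_ktS).
\end{align*}
It follows that
\begin{equation}\label{CD}
\cC=a+b\xi,\qquad \cD=k^2a+kb\chi .
\end{equation}

Let $j=\cD/k+k\cC$, and let a bar on $j$ or $\cC$ denote $M\to-M$. By reflection of the segment, the barred quantities give the boundary values at $y=\ell$. Applying Green's identity to eq.~(\ref{G}) with the test functions $fe^{-iky}$ and $e^{-iky}/f$, and using $h=[f-f(\ell)^2/f]/2M$, we find
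\begin{equation}\label{AB}
\cA=a+b\big[f(\ell)^2\bar j-f(0)^2j\big],\qquad
\cB=-kaj+\frac{k^2}\Lambda\Big\{1+f(\ell)^2\big[\ell-2M(\bar\cC-\cC)\big]\Big\}.
\end{equation}

For $\delta_X\ne0$, where $\omega=1/2$, the two components decouple. Then $G_1$ is the real part of eq.~(\ref{sol}) at $t+\delta_X$, and $G_2$ is its imaginary part at $t-\delta_X$. The integrals in eq.~(\ref{ABCD}) involve only exponentials.

\section*{Appendix B}

\subsection*{The remainder for flat leptons}

Every denominator in eqs.~(\ref{flatV}) and (\ref{flatW}) has the form $k^2+d$ with $d\ge-M_Z^2/2$. In units of $M_Z^2$, the largest $|d|$ is $d_*=0.27$ for the photon, $1$ for the $Z$, $1.54$ for $\Delta_\nu^+$ and $0.77$ for $\Delta_\nu^-$.

For $|k|\ge3M_Z$, Taylor's theorem bounds the remainder after the $k^{-4}$ term by $\frac{18}{17}d_*^2/k^6$ for $1/\Delta$, and by $3(\frac{18}{17})^4d_*^2/k^6$ for $k^2/\Delta\Delta'$. In a neutral sector these two structures have total weights $\frac12(g_L^2+g_E^2)+\frac43|g_Lg_E|$ and $\frac23|g_Lg_E|$. In the charged sector the weights are $\frac{11}{24}g^2$ and $\frac18g^2$.

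The photon, $Z$ and $W$ remainders are then below $0.09$, $0.41$ and $1.24$ times $g^2M_Z^4/k^6$, so their sum is below $2g^2M_Z^4/k^6$. The values of $|k|$ in the two towers are at least $k_0(1,1,2,2,3,3,\dots)$. Summing with $2\zeta(6)<2.04$ gives eq.~(\ref{rem}).

For the sign, note that $\ell^2(\sigma-\frac13)\ge k_0^{-2}$ and $\sum_nk_n^{-4}\le2.03\,k_0^{-4}$. Also $\kappa_1>0.37g^2$ and $0<\kappa_2<0.53g^2M_Z^2$. For $k_0\ge3M_Z$ the bracket of eq.~(\ref{expansion}) is therefore below $(-0.37+0.12+0.06)g^2/k_0^2<0$.

\subsection*{Large bulk masses}

Set $\ell=1$, $|M|=z$ and $t=xk^2/\xb$, so that $T=k^2/\xb$. Define $p_\pm=p\pm z$. Then $p_+p_-=t$, $\Lambda=(k^2+p_+^2)(k^2+p_-^2)$, and
$$
r\equiv\frac{4k^2z^2}\Lambda=\frac{4z^2\xb^2}{k^2+4z^2\xb^2},\qquad z(1-r)\le\frac{|k|}{4\xb}.
$$
In app.~A we drop terms of relative order $e^{-2z}$ and replace $N$ by $tS^2$. The latter matters only for $t\lesssim\tilde m^2$. Both errors are exponentially small in eq.~(\ref{lead}), except in the case of eq.~(\ref{split}), treated last.

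For $M=+z$, eqs.~(\ref{CD}) and (\ref{AB}) give
$$
t\,\cC=1-\cD=\frac{p_+^2}{k^2+p_+^2},\qquad \cB=\frac r{4z^2}-\frac{1-r}T(\cD+k^2\cC),\qquad \cA=\frac{1-r}T+r\Big(\cC+\frac{\cD}{k^2}\Big).
$$
For $M=-z$ the function $\cA$ is unchanged. With $\Gamma=(p_+^2-p_-^2)e^{-p_-}/(k^2+p_+^2)\le1$, the others are
$$
t\,\cC=\frac{p_-^2+\Gamma k(p_-s_k+kc_k)}{k^2+p_-^2},\qquad 1-\cD=\frac{p_-^2+\Gamma k^2c_k}{k^2+p_-^2}-\cD_*,
$$
$$
\cB=\frac r{2z}+\frac r{4z^2}+r(\bar\cC-\cC)-\frac{1-r}T(\cD+k^2\cC),\qquad
\cD_*=\frac{2z\,ks_k}t\,\varphi\,e^{-p_-},\qquad \varphi=\frac{r\,p\,p_+}{2z^2}.
$$
Since $1\le pp_+/2z^2\le1+t/z^2\le1/r$, we have $r\le\varphi\le1$. At fixed $k$ and $x$, $p_-=t/2z+O(z^{-3})$ and $r,\Gamma\to1$. This gives the limits used in section~\ref{sec:bulk}.

The weights in eq.~(\ref{lead}) are bounded by a constant times $x/\xb$. Any term bounded by a constant times $1/t$ therefore contributes $O(k^{-2})$, uniformly in $z$, and dominated convergence applies to it. This covers $\cA$, because the slepton mass operator is non-negative. It also covers $(1-r)\cD_*/T$ and the part of $\cD_*/T$ proportional to $1-\varphi$, by the bound on $z(1-r)$. By inspection it covers all remaining terms except two.
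\begin{enumerate}
\item The term $r/2z$ in $\cB$. Its sum over the two towers of eq.~(\ref{master}) is exactly $\xb\,q\,U(q^2)$, with $q=2z\xb$. By eq.~(\ref{U}), $qU(q^2)$ is bounded and vanishes as $q\to\infty$. The term does not contribute in the limit.
\item The term $x\cD_*/T$ with $\varphi=1$. It equals
$$
\frac{2z\,\xb^2s_k}{k^3}-\frac{x\xb\,s_k}{k}\cdot\frac{2z}{p_+}\cdot\frac{1-e^{-p_-}}{p_-}.
$$
The first piece is the linear term of eq.~(\ref{linear}). The second alternates in sign along each half of the tower, decreases in modulus with $|k|$, and is bounded by $1/|k|$. Its sum converges uniformly by the Leibniz criterion, so the limit may be taken term by term.
\end{enumerate}
This establishes table~\ref{tab} and eq.~(\ref{linear}).

For $M_L=-M_E=z$, the only term that grows with $z$ is $2g'^2x\,\cC_L\cD_*$. In it we must restore the slepton pole, $1/t\to1/(t+\tilde m^2)$. With $\varepsilon=\tilde m^2/k^2$ it becomes
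$$
\frac{4g'^2z\,s_k}{k^3}\int_0^1dx\,\frac{x\xb^2}{(x+\xb\varepsilon)^2}\,\rho,\qquad \rho=\frac{\varphi\,e^{-p_-}p_+^2}{k^2+p_+^2}.
$$
For $\rho=1$ the integral is $\ln(1/\varepsilon)-5/2+o(1)$. The correction obeys
$$
\xb^2(1-\rho)\le\frac{2k^2}{k^2+4z^2}+\xb^2p_- .
$$
The first piece contributes at most a constant times $z\sum_n(z+|\ln|k||)/[|k|(k^2+4z^2)]$, which is $o(z)$. The second is $o(z)$ by dominated convergence, since $p_-\le\min(\sqrt t,\,t/2z)$. This gives eq.~(\ref{split}).

\end{document}
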